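\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\V}{\mathrm{V}}

\title[Complex Busemann--Petty type problems]{An elementary solution of\\ Busemann--Petty type problems\\ on complex vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A38, 52A40}

\begin{document}

\begin{abstract}
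A short proof is given of the theorem of Ellmeyer and Hofst\"atter on Busemann--Petty type problems for complex projection and $L_p$-intersection bodies. It uses neither the Fourier transform nor embeddings into $L_p$. All counterexamples come from one linear combination of three ellipsoids, and the affirmative case follows from a convolution inequality in the plane.
\end{abstract}

\maketitle

\section{Introduction}

In 1956, Busemann and Petty \cite{BP} asked whether the volumes of two origin-symmetric convex bodies in $\RR^n$ are ordered as soon as the volumes of their central hyperplane sections are. This is true precisely for $n\le 4$; see \cite{GKS} for a unified proof and \cite{Kol} for the history. Shephard's question \cite{She}, with projections in place of sections, has a positive answer only for $n\le 2$ \cite{Pet,Sch67}. Both hypotheses can be written as an inclusion $\Phi K\subseteq\Phi L$ for a geometric operator $\Phi$, and the question has since been posed for many other operators (see, e.g., \cite{KKZ,YY}). This note is about the complex operators for which it was answered by Ellmeyer and Hofst\"atter \cite{EH24}.

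Throughout, $n\ge2$, the number $-2<p\le1$ is non-zero, and $C\subset\CC$ is a convex body with the origin in its interior. (In \cite{EH24}, $C$ is also origin-symmetric, which will not be needed.) We write $\DD$ for the unit disc, $\V$ for volume in $\CC^n$, and $x\cdot u=\sum_j x_j\overline{u_j}$. The support function, radial function, gauge and surface area measure of a body $K$ are $h_K$, $\rho_K$, $\|\cdot\|_K=1/\rho_K$ and $S_K$. Star bodies have positive continuous radial functions. A body or a function is \emph{$\Sp^1$-invariant} if it is unchanged under $x\mapsto cx$ for all $c\in\CC$ with $|c|=1$.

The \emph{complex projection body} \cite{AB} of a convex body $K\subset\CC^n$ and the \emph{complex $L_p$-intersection body} \cite{EH23} of a star body $K\subset \CC^n$ are given by
\[
h_{\Pi_CK}(u)=\frac12\int_{\Sp^{2n-1}}h_C(v\cdot u)\,dS_K(v),
\qquad
\rho_{\I_{C,p}K}(u)^{-p}=\int_K h_C(x\cdot u)^p\,dx .
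\]
Let $\Pi_C^\circ K$ be the polar body of $\Pi_CK$; for this operator we always put $p=1$. Each $\Phi\in\{\Pi_C^\circ,\I_{C,p}\}$ comes with an injectivity set $\KK(\Phi)$ of convex bodies, recalled in Section~\ref{sec:inj}.

\begin{Problem}\label{prob}
Let $K,L\in\KK(\Phi)$. Does $\Phi K\subseteq\Phi L$ imply $-p\V(K)\le-p\V(L)$?
\end{Problem}

Our aim is a simple proof of the main result of \cite{EH24}.

\begin{MainTheorem}[Ellmeyer--Hofst\"atter]\label{thm:A}
Let $\Phi\in\{\Pi_C^\circ,\I_{C,p}\}$.
\begin{enumerate}[label=\roman*)]
\item For $p<0$ and $n=2$, Problem~\ref{prob} has an affirmative answer for $\Phi=\I_{\DD,p}$.
\item For $p<0$ and $n\ge3$, it has a negative answer.
\item For $p>0$ and $n\ge2$, it has a negative answer.
\end{enumerate}
\end{MainTheorem}

Both operators are built from the transform
\[
(\J_{C,p}f)(u)=\int_{\Sp^{2n-1}}h_C(v\cdot u)^pf(v)\,dv,\qquad u\in\Sp^{2n-1}.
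\]
The proof in \cite{EH24} factors $\J_{C,p}$ through the spherical Fourier transform, describes the images of the operators by embeddings into $L_p$, and then quotes the embedding and non-embedding theorems of Koldobsky, K\"onig and Zymonopoulou \cite[Thms.~3, 4 and~6]{KKZ}. Those theorems in turn rest on fractional Laplacians of parallel section functions and on the second derivative test. We replace this whole chain by a direct proof of the following dichotomy.

\begin{MainTheorem}\label{thm:B}\hfill
\begin{enumerate}[label=\roman*)]
\item\label{it:neg} Let $2n+p>4$. There are $\delta>0$ and an $\Sp^1$-invariant $f\in C^\infty(\Sp^{2n-1})$ such that
\[
\J_{C,p}f\ge0\qquad\text{and}\qquad\int_{\Sp^{2n-1}}\|v\|^pf(v)\,dv<0,
\]
where $\|x\|=(|z|^4+|w|^4)^{1/4}+\delta|x|$ for $x=(z,w)\in\CC^{n-1}\times\CC$.
\item\label{it:pos} Let $2n+p<4$, that is, $n=2$ and $p<0$. For every complex norm $\|\cdot\|$ on $\CC^2$ and every $f\in C(\Sp^3)$,
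\[
\J_{C,p}f\ge0\qquad\Longrightarrow\qquad\int_{\Sp^{3}}\|v\|^pf(v)\,dv\ge0 .
\]
\end{enumerate}
\end{MainTheorem}

Theorem~\ref{thm:B} is essentially a dual form of the results of \cite{KKZ} just mentioned, so the contribution of this note lies in the proof. Both parts are derived from the fact that $\J_{C,p}1$ is constant.

Several ideas have precedents. The norm in \ref{it:neg} is of the type known from Koldobsky's second derivative test \cite[Thms.~4.19 and~4.21]{Kol}. Our averages over ellipsoids are, up to a constant, the Gaussian moments by which Kalton and Koldobsky \cite{KK} and Kalton and Zymonopoulou \cite{KZ} study embeddings; all we use is their concavity in one parameter. Behind \ref{it:pos} is the classical principle that an infimum of Riesz kernels is superharmonic in the sense of M.~Riesz \cite[Ch.~I]{Lan}, which Pritsker, Saff and Wise \cite{PSW} applied to farthest-distance functions. Passing from a test function to a pair of bodies by perturbation is the standard method of Schneider \cite{Sch67} and Lutwak \cite{Lut}. No result from these works is assumed below.

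Theorem~\ref{thm:A} is obtained in three steps.

\subsection{Determination of $\KK(\Phi)$}\label{sec:inj}
Let $\pi_{k,l}$ be the projection onto the spherical harmonics of bi-degree $(k,l)$. Put $\mu_K=S_K$ if $\Phi=\Pi_C^\circ$, and $\mu_K=\rho_K^{2n+p}\,dv$ if $\Phi=\I_{C,p}$. As in \cite{EH24}, $\KK(\Phi)$ is the set of convex bodies $K$ with non-empty interior (containing the origin in the interior if $\Phi=\I_{C,p}$) for which
\[
\pi_{k,l}(\J_{C,p}\mu_K)=0\quad\Longrightarrow\quad\pi_{k,l}\mu_K=0,\qquad k,l\ge0.
\]
We need two facts about these sets, both noted in \cite{EH24}. Their verification is included for completeness, and it is the only place where spherical harmonics occur.

\begin{proposition}\label{prop:inj}
Every $\Sp^1$-invariant convex body with non-empty interior lies in $\KK(\Phi)$. For $\Phi=\I_{\DD,p}$, there are no other bodies in $\KK(\Phi)$.
\end{proposition}

\subsection{Counterexamples}
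The inequality $2n+p>4$ holds exactly in cases ii) and iii) of Theorem~\ref{thm:A}, so these can be treated together.

\begin{proposition}\label{prop:neg}
Let $\Phi\in\{\Pi_C^\circ,\I_{C,p}\}$ and $2n+p>4$. There are $\Sp^1$-invariant convex bodies $K,L\subset\CC^n$ with non-empty interiors such that $\Phi K\subseteq\Phi L$ and $-p\V(K)>-p\V(L)$.
\end{proposition}

\subsection{The affirmative case}
Here $C$ may be arbitrary, and only $K$ has to be convex and invariant.

\begin{proposition}\label{prop:pos}
Let $n=2$ and $p<0$. If $K$ is an $\Sp^1$-invariant convex body with non-empty interior and $L$ is a star body, then $\I_{C,p}K\subseteq\I_{C,p}L$ implies $\V(K)\le\V(L)$.
\end{proposition}

In view of Proposition~\ref{prop:inj}, Proposition~\ref{prop:pos} gives part i) of Theorem~\ref{thm:A}, and Proposition~\ref{prop:neg} gives parts ii) and iii).

\subsection*{Plan of the article}
Section~\ref{sec:J} contains the proofs of Theorem~\ref{thm:B} and Proposition~\ref{prop:inj}. The consequences for $\I_{C,p}$ are drawn in Section~\ref{sec:I}, and those for $\Pi_C^\circ$ in Section~\ref{sec:Pi}.

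\section{Analysis of the operator $\J_{C,p}$}\label{sec:J}

If $M$ is a star body and $F\ge0$ is measurable and positively homogeneous of degree $p$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_MF(x)\,dx=\frac1{2n+p}\int_{\Sp^{2n-1}}F(v)\rho_M(v)^{2n+p}\,dv .
\end{equation}
Let $B$ be the Euclidean unit ball. By unitary invariance and homogeneity,
\begin{equation}\label{eq:ball}
\int_Bh_C(x\cdot u)^p\,dx=\kappa\,|u|^p,\qquad u\in\CC^n\setminus\{0\},
\end{equation}
where $\kappa=\kappa(n,C,p)>0$ is finite because $p>-2$.

\subsection{Three ellipsoids}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,\ref{it:neg}]
For $t>0$ let $A_t(z,w)=(z,\sqrt t\,w)$, a self-adjoint map of real determinant $t$. For $F$ as above, substituting $y=A_tx$ and using \eqref{eq:polar} gives
\[
G_F(t):=\frac1p\int_BF(A_tx)\,dx=\int_{\Sp^{2n-1}}F(v)f_t(v)\,dv,
\qquad f_t:=\frac{\rho_{A_tB}^{2n+p}}{p(2n+p)t}.
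\]
The functions $f_t$ are smooth and $\Sp^1$-invariant. We compare two choices of $F$.

First let $F(x)=h_C(x\cdot u)^p$ with $u=(u',u_n)\in\Sp^{2n-1}$. By \eqref{eq:ball},
\[
G_F(t)=\frac\kappa p\,|A_tu|^p=\frac\kappa p\big(|u'|^2+t|u_n|^2\big)^{p/2}.
\]
This is a \emph{concave} function of $t$, since $p<2$.

Next let $F=N^p$, where $N(z,w)=(|z|^4+|w|^4)^{1/4}$. Then
\[
G_F'(t)=\frac12\int_Bt|w|^4\big(|z|^4+t^2|w|^4\big)^{p/4-1}\,dz\,dw .
\]
Indeed, as $|w|\le1$ and $t|w|^2\le(|z|^4+t^2|w|^4)^{1/2}$, the integrand is at most $|z|^{p-2}$, which is integrable over $B$ because $2-p<2n-2$. This justifies the differentiation, and by dominated convergence it also shows that $G_F'(t)\to0$ as $t\to0$. But $G_F'(1)>0$, so $G_F$ is \emph{not concave}. Being continuous, it is not midpoint concave either: there are $s,t>0$ with $2G_F(\frac{s+t}2)<G_F(s)+G_F(t)$.

Put
\[
f=2f_{(s+t)/2}-f_s-f_t .
\]
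The first choice of $F$ shows that $\J_{C,p}f\ge0$, and the second that $\int N^pf\,dv<0$. The strict inequality persists when $N$ is replaced by $N+\delta|\cdot|$ with $\delta>0$ small.
\end{proof}

The norm $\|\cdot\|=N+\delta|\cdot|$ is smooth away from the origin. Since $N$ is convex, the real Hessian of $\|\cdot\|$ satisfies
\begin{equation}\label{eq:hess}
\nabla^2\|\cdot\|(v)\ge\delta\,\mathrm{Id}\quad\text{on the real hyperplane }v^\perp,\qquad v\in\Sp^{2n-1}.
\end{equation}

\subsection{A convolution inequality in the plane}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,\ref{it:pos}]
Averaging $(\J_{C,p}f)(cu)$ over $c\in\Sp^1$ yields a positive multiple of $(\J_{\DD,p}f)(u)$, so we may assume $C=\DD$. After scaling the norm and making a unitary change of coordinates, the maximum of $\|\cdot\|$ on $\Sp^3$ equals $1$ and is attained at $(1,0)$. By the Hahn--Banach theorem, some complex linear functional $\ell$ satisfies $\ell(1,0)=1$ and $|\ell|\le\|\cdot\|\le|\cdot|$. This forces $\ell(z,w)=z$, whence
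\begin{equation}\label{eq:normal}
|z|\le\|(z,w)\|\le(|z|^2+|w|^2)^{1/2}.
\end{equation}

\emph{Passing to the plane.}
In the coordinates $v=c\,(\zeta,1)/\sqrt{1+|\zeta|^2}$, where $\zeta\in\CC$ and $c\in\Sp^1$, the spherical measure is $(1+|\zeta|^2)^{-2}\,d\zeta\,dc$. If $F$ is integrable on $\Sp^3$ and $F(sx)=|s|^pF(x)$ for all $s\in\CC\setminus\{0\}$, it follows that
\begin{equation}\label{eq:chart}
\int_{\Sp^3}F(v)f(v)\,dv=\int_\CC F(\zeta,1)\,\nu(\zeta)\,d\zeta,
\end{equation}
where
\[
\nu(\zeta)=(1+|\zeta|^2)^{-2-p/2}\int_{\Sp^1}f\Big(\frac{c\,(\zeta,1)}{\sqrt{1+|\zeta|^2}}\Big)\,dc .
\]
The function $\nu$ is bounded, continuous and integrable. Put
\[
R(\zeta)=|\zeta|^p,\qquad g(\zeta)=\|(\zeta,1)\|^p,\qquad U=R*\nu .
\]
Since $R\in L^1+L^\infty$, the functions $U$ and $R*|\nu|$ are bounded and continuous. Taking $F(z,w)=|z-aw|^p$ in \eqref{eq:chart}, we see that the hypothesis gives $U(a)\ge0$ for all $a\in\CC$. We have to show that $\int g\nu\ge0$.

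\emph{The inequality.}
Let $\gamma$ be the probability density on $\CC$ proportional to $(1+|\zeta|^2)^{-2-p/2}$. By \eqref{eq:polar}, \eqref{eq:ball}, and \eqref{eq:chart} with the constant function in place of $f$,
\[
\int_\CC|\alpha\eta+\beta|^p\gamma(\eta)\,d\eta=(|\alpha|^2+|\beta|^2)^{p/2},\qquad(\alpha,\beta)\ne(0,0);
\]
the constant factor is found by taking $\alpha=0$. With $\gamma_r=r^{-2}\gamma(\cdot/r)$, $r>0$, we therefore have
\begin{equation}\label{eq:mean}
\big(\gamma_r*|\alpha(\cdot)+\beta|^p\big)(\zeta)=\big(r^2|\alpha|^2+|\alpha\zeta+\beta|^2\big)^{p/2}\le|\alpha\zeta+\beta|^p .
\end{equation}
A complex norm is a supremum of moduli of linear functionals. As $p<0$, the function $g$ is thus an infimum of functions $|\alpha\zeta+\beta|^p$, and \eqref{eq:mean} implies
\begin{equation}\label{eq:super}
\gamma_r*g\le g .
\end{equation}

\emph{Conclusion.}
By \eqref{eq:mean} again,
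\[
\varphi_r(\zeta):=(R-\gamma_r*R)(\zeta)=|\zeta|^p-(|\zeta|^2+r^2)^{p/2}=r^p\varphi_1(\zeta/r).
\]
The function $\varphi_1$ is positive. It is integrable, being $O(|\zeta|^p)$ at $0$ and $O(|\zeta|^{p-2})$ at infinity. Hence $\varphi_r/\!\int\varphi_r$ is an approximate identity as $r\to0$. By \eqref{eq:normal}, the function $\omega=R-g$ satisfies $0\le\omega\le\varphi_1$, so it is integrable too. Now multiply \eqref{eq:super} by $U\ge0$ and integrate. Since $\gamma_r$ is even and $U-\gamma_r*U=\varphi_r*\nu$,
\[
0\le\int(g-\gamma_r*g)\,U=\int\varphi_rU-\int(\omega-\gamma_r*\omega)\,U=\int\varphi_rU-\int\omega\,(\varphi_r*\nu).
\]
Fubini's theorem applies because $\varphi_r$, $\omega$, $\gamma_r$ are integrable and $R*|\nu|$ is bounded. Divide by $\int\varphi_r$ and let $r\to0$. As $U$ and $\nu$ are bounded and continuous, we obtain
\[
0\le U(0)-\int\omega\nu=\int(R-\omega)\,\nu=\int g\nu .\qedhere
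\]
\end{proof}

\subsection{The injectivity sets}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
A measure $\mu$ on the sphere is $\Sp^1$-invariant if and only if $\pi_{k,l}\mu=0$ for all $k\ne l$. Since $\J_{\DD,p}\mu_K$ is always $\Sp^1$-invariant, so is every $K\in\KK(\I_{\DD,p})$.

For the first assertion, only the indices $k=l$ have to be examined. The complex Funk--Hecke theorem \cite{Qui} states that $\pi_{k,k}(\J_{C,p}\mu_K)=\lambda_k\pi_{k,k}\mu_K$ with
\[
\lambda_k=\int_{\Sp^{2n-1}}h_C(v_1)^p\,Q_k(|v_1|^2)\,dv,
\]
where the Jacobi polynomial $Q_k(t)$ is a non-zero multiple of $(1-t)^{2-n}\frac{d^k}{dt^k}[t^k(1-t)^{k+n-2}]$. On the sphere, $v_1$ has uniformly distributed argument, independent of $t=|v_1|^2$, and $t$ has density $(n-1)(1-t)^{n-2}$. Thus $\lambda_k$ is a non-zero multiple of
\[
\int_0^1t^{p/2}\frac{d^k}{dt^k}\big[t^k(1-t)^{k+n-2}\big]dt=\prod_{j=0}^{k-1}\Big(j-\frac p2\Big)\int_0^1t^{p/2}(1-t)^{k+n-2}\,dt .
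\]
Here we integrated by parts $k$ times; the boundary terms vanish since $p>-2$ and $n\ge2$. As $p/2$ is not an integer, $\lambda_k\ne0$ (compare \cite[Prop.~3.4]{EH23}).
\end{proof}

\section{The problem for complex $L_p$-intersection bodies}\label{sec:I}

For star bodies $K$ and $L$, put
\[
f_{K,L}=\frac{\rho_K^{2n+p}-\rho_L^{2n+p}}{p(2n+p)} .
\]
By \eqref{eq:polar}, $\J_{C,p}f_{K,L}=\frac1p(\rho_{\I_{C,p}K}^{-p}-\rho_{\I_{C,p}L}^{-p})$. Since $s\mapsto s^{-p}/p$ is strictly decreasing,
\begin{equation}\label{eq:incl}
\I_{C,p}K\subseteq\I_{C,p}L\quad\Longleftrightarrow\quad\J_{C,p}f_{K,L}\ge0 .
\end{equation}
Volumes are compared by a familiar device (cf.\ \cite{MP,Zva}). For a star body $M$, the function $(\|x\|_M^p-1)/p$ is non-positive on $M$ and positive outside $M$. Multiply it by $\mathbf 1_K-\mathbf 1_L$ and integrate, once with $M=K$ and once with $M=L$. By \eqref{eq:polar}, the result is
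\begin{equation}\label{eq:vol}
\int_{\Sp^{2n-1}}\|v\|_K^p\,f_{K,L}(v)\,dv\le\frac{\V(K)-\V(L)}p\le\int_{\Sp^{2n-1}}\|v\|_L^p\,f_{K,L}(v)\,dv .
\end{equation}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:neg} for $\I_{C,p}$]
Take $f$ and $\|\cdot\|$ from Theorem~\ref{thm:B}\,\ref{it:neg}, and let $L$ be the unit ball of $\|\cdot\|$. For small $\varepsilon>0$, define an $\Sp^1$-invariant star body $K$ by
\[
\rho_K^{2n+p}=\rho_L^{2n+p}+\varepsilon p(2n+p)f\qquad\text{on }\Sp^{2n-1}.
\]
As $\varepsilon\to0$, the Hessian of $\|\cdot\|_K$ tends to that of $\|\cdot\|$, uniformly on the sphere. By \eqref{eq:hess}, for small $\varepsilon$ it is positive definite on $v^\perp$ at every $v\in\Sp^{2n-1}$, and by homogeneity it annihilates $v$. Hence $K$ is convex. Since $f_{K,L}=\varepsilon f$, we get $\I_{C,p}K\subseteq\I_{C,p}L$ from \eqref{eq:incl}, and $(\V(K)-\V(L))/p<0$ from the second inequality in \eqref{eq:vol}.
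\end{proof}

\subsection{The affirmative case}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
The gauge $\|\cdot\|_K$ is a complex norm. By \eqref{eq:incl} and Theorem~\ref{thm:B}\,\ref{it:pos}, the left-hand side of \eqref{eq:vol} is non-negative. As $p<0$, this gives $\V(K)\le\V(L)$.
\end{proof}

\begin{remark}
The complex centroid body \cite{Hab} is defined by $h_{\Gamma_CK}=\V(K)^{-1}\rho_{\I_{C,1}K}^{-1}$, and $\Gamma_C(\lambda K)=\lambda\Gamma_CK$ for $\lambda>0$. Let $K,L$ be the counterexample for $\I_{C,1}$. Then $K'=\V(K)K$ and $L'=\V(L)L$ satisfy $\Gamma_CL'\subseteq\Gamma_CK'$ and $\V(L')>\V(K')$. This recovers the negative answer for $\Gamma_C$ in all dimensions $n\ge2$ from \cite{EH24}.
\end{remark}

\section{The problem for complex projection bodies}\label{sec:Pi}

We use two classical theorems of Minkowski. First, an even finite Borel measure on $\Sp^{2n-1}$ that is not concentrated on a great subsphere is the surface area measure of a unique origin-symmetric convex body with non-empty interior \cite[Thms.~8.1.1 and~8.2.2]{Sch}. Second, convex bodies with non-empty interiors satisfy
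\begin{equation}\label{eq:mink}
\V(K)^{\frac{2n-1}{2n}}\V(L)^{\frac1{2n}}\le\frac1{2n}\int_{\Sp^{2n-1}}h_L\,dS_K,
\end{equation}
with equality for $K=L$ \cite[Thm.~7.2.1]{Sch}.

\begin{proof}[Proof of Proposition~\ref{prop:neg} for $\Pi_C^\circ$]
Take $f$ and $\|\cdot\|$ from Theorem~\ref{thm:B}\,\ref{it:neg} with $p=1$, and now define $L$ by $h_L=\|\cdot\|$. The density of $S_L$ at $v$ is the determinant of the Hessian of $h_L$ on $v^\perp$ \cite[Secs.~2.5 and~4.2]{Sch}, so it is at least $\delta^{2n-1}$ by \eqref{eq:hess}. For small $\varepsilon>0$, the $\Sp^1$-invariant measure $S_L+\varepsilon f\,dv$ therefore has positive density. It equals $S_K$ for an origin-symmetric convex body $K$, which is $\Sp^1$-invariant by uniqueness. Then
\[
h_{\Pi_CK}-h_{\Pi_CL}=\frac\varepsilon2\,\J_{C,1}f\ge0,
\]
so $\Pi_C^\circ K\subseteq\Pi_C^\circ L$. On the other hand, \eqref{eq:mink} gives
\[
\V(K)^{\frac{2n-1}{2n}}\V(L)^{\frac1{2n}}\le\V(L)+\frac\varepsilon{2n}\int_{\Sp^{2n-1}}\|v\|f(v)\,dv<\V(L).
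\]
Hence $\V(K)<\V(L)$, as required. This completes the proof of Theorem~\ref{thm:A}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. Abardia and A. Bernig, \emph{Projection bodies in complex vector spaces}, Adv. Math. \textbf{227} (2011), 830--846.

\bibitem{BP} H. Busemann and C. M. Petty, \emph{Problems on convex bodies}, Math. Scand. \textbf{4} (1956), 88--94.

\bibitem{EH23} S. Ellmeyer and G. C. Hofst\"atter, \emph{Complex $L_p$-intersection bodies}, Adv. Math. \textbf{431} (2023), arXiv:2304.00794.

\bibitem{EH24} S. Ellmeyer and G. C. Hofst\"atter, \emph{Busemann--Petty type problems on complex vector spaces} (2024), arXiv:2404.05630.

\bibitem{GKS} R. J. Gardner, A. Koldobsky and T. Schlumprecht, \emph{An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. (2) \textbf{149} (1999), 691--703.

\bibitem{Hab} C. Haberl, \emph{Complex affine isoperimetric inequalities}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~169.

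\bibitem{KK} N. J. Kalton and A. Koldobsky, \emph{Intersection bodies and $L_p$-spaces}, Adv. Math. \textbf{196} (2005), 257--275.

\bibitem{KZ} N. J. Kalton and M. Zymonopoulou, \emph{Positive definite distributions and normed spaces}, Adv. Math. \textbf{227} (2011), arXiv:1001.1412.

\bibitem{Kol} A. Koldobsky, \emph{Fourier analysis in convex geometry}, American Mathematical Society, Providence, RI, 2005.

\bibitem{KKZ} A. Koldobsky, H. K\"onig and M. Zymonopoulou, \emph{The complex Busemann--Petty problem on sections of convex bodies}, Adv. Math. \textbf{218} (2008), 352--367.

\bibitem{Lan} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, Berlin, 1972.

\bibitem{Lut} E. Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. \textbf{71} (1988), 232--261.

\bibitem{MP} V. D. Milman and A. Pajor, \emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. \textbf{1376}, Springer, 1989, 64--104.

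\bibitem{Pet} C. M. Petty, \emph{Projection bodies}, Proc. Colloquium on Convexity (Copenhagen, 1965), 1967, 234--241.

\bibitem{PSW} I. E. Pritsker, E. B. Saff and W. Wise, \emph{Reverse triangle inequalities for Riesz potentials and connections with polarization} (2013), arXiv:1307.6205.

\bibitem{Qui} E. T. Quinto, \emph{Injectivity of rotation invariant Radon transforms on complex hyperplanes in $\CC^n$}, Contemp. Math. \textbf{63} (1987), 245--260.

\bibitem{Sch67} R. Schneider, \emph{Zu einem Problem von Shephard \"uber die Projektionen konvexer K\"orper}, Math. Z. \textbf{101} (1967), 71--82.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{She} G. C. Shephard, \emph{Shadow systems of convex sets}, Israel J. Math. \textbf{2} (1964), 229--236.

\bibitem{YY} V. Yaskin and M. Yaskina, \emph{Centroid bodies and comparison of volumes}, Indiana Univ. Math. J. \textbf{55} (2006), 1175--1194.

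\bibitem{Zva} A. Zvavitch, \emph{The Busemann--Petty problem for arbitrary measures}, Math. Ann. \textbf{331} (2005), 867--887.

\end{thebibliography}

\end{document}
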